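# Classification of quantum-geometric Dirac operators on noncommutative tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lira-Torres and Majid proved that the standard Dirac operator is the only fully geometrically realised one on the irrational noncommutative 2-torus, assuming a rank 2 spinor bimodule with a central basis. We classify all full geometric realisations on every simple noncommutative $d$-torus, polynomial or smooth, with an arbitrary finitely generated projective spinor bimodule. In minimal rank with flip braiding there are exactly $4^d$ classes, which include the $2^d$ known spin structures. On the smooth 2-torus with the Euclidean metric, a non-free spinor module occurs if and only if $\theta\in\mathbb Q(\sqrt\delta)$ for a squarefree $\delta>1$ with $\delta\not\equiv7\pmod 8$.

## 1. Introduction

Beggs and Majid [BM] construct real spectral triples from a spinor bimodule, a bimodule connection and a Clifford action. Such a realisation is called *full* if the Clifford action is covariantly constant and satisfies the Clifford relations up to a bimodule automorphism $\varphi$.

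### Previous results

- **Geometric realisations.** Lira-Torres and Majid [LM, Theorem 3.4 and Proposition 3.5] treat the polynomial irrational 2-torus with the Euclidean metric. They take $\varphi=\mathrm{id}$ and a spinor bimodule with a central basis of two elements, and show that the Dirac operator must be the standard one. In [LM, §5] they ask how this extends to the $d$-torus and its $2^d$ spin structures, and whether projective modules over the smooth torus give further examples. I know of no stronger classification of full realisations on tori.
- **Equivariant triples.** Paschke and Sitarz [PS] for $d=2$, and Venselaar [V1, V2] for all $d$, list $2^d$ spin structures among irreducible torus-equivariant real spectral triples.
- **Constant curvature.** One-sided modules with constant curvature connections are constructed and classified in [Co, Ri2, CR, AS, NS]. Morita equivalence bimodules with such connections are governed by $SO(d,d\,|\,\mathbb Z)$ [RS, Sc]. See [Ca] for bimodule connections on the invertible bimodules that exist for quadratic $\theta$.

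### What is new

We answer both questions of [LM].

1. Theorems A and B classify full realisations in every dimension and rank, for every metric, every bimodule connection on 1-forms and every $\varphi$. We assume no freeness, central basis, equivariance or constant curvature. The building blocks are bimodules, generally not invertible, governed by $O(d,d;\mathbb Q)$.
2. Theorem C gives the explicit list in minimal rank. It contains the theorem of [LM], all $2^d$ spin structures, and equivariant real structures absent from the lists in [PS, V1].
3. Theorem D determines when non-free spinor modules occur on the 2-torus.

Reducing constant curvature connections to Heisenberg group representations is an idea of Connes and Rieffel [CR]. The role of $O(d,d)$ follows [RS, Sc]. We do not treat the algebra $M_2(\mathbb C)$, which is the other subject of [LM].

## 2. Definitions and results

Repeated tensor indices are summed, and $e(x)=\exp(2\pi\mathrm ix)$.

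### 2.1. The torus

Let $d\ge2$. Let $\Theta$ be a real antisymmetric $d\times d$ matrix such that
$$\Theta k\notin\mathbb Z^d\quad\text{for all }k\in\mathbb Z^d\setminus\{0\}.\tag{1}$$
This is the condition for the torus to be simple. Consider unitaries $U^k$, $k\in\mathbb Z^d$, with $U^kU^l=e(\frac12k\cdot\Theta l)U^{k+l}$. Let $\mathcal P$ be their linear span and $\mathcal A$ the algebra of sums with rapidly decreasing coefficients. The letter $A$ denotes either algebra. Its centre is $\mathbb C$ by (1).

Put $\tau(U^k)=\delta_{k,0}$ and $\partial_jU^k=\mathrm ik_jU^k$. The standard calculus has a central, self-adjoint, closed, anticommuting basis $s^1,\dots,s^d$ of $\Omega^1$, with $\mathrm da=(\partial_ja)s^j$. A real symmetric quantum metric is given by a constant invertible real symmetric matrix $g=(g^{ij})$, where $g^{ij}=(s^i,s^j)$.

Let $\nabla^\Omega s^i=\Gamma^i_{jp}\,s^j\otimes s^p$ be any bimodule connection on $\Omega^1$. Its braiding has central, hence constant, coefficients $\varsigma^{iq}_{jp}$. Comparing the two Leibniz rules on $U^ks^i=s^iU^k$ gives
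$$U^k\Gamma^i_{jp}U^{-k}-\Gamma^i_{jp}=\mathrm i(\varsigma^{iq}_{jp}k_q-k_j\delta^i_p).$$
Applying $\tau$ shows that both sides vanish. So the braiding is the flip and $\Gamma^i_{jp}\in\mathbb C$.

### 2.2. Realisations

A *Hermitian module* is a finitely generated projective left $A$-module $S$ with a positive definite $A$-valued Hermitian form $(\ ,\ )$. The form is $A$-linear in its first argument, and every module map $S\to A$ must have the form $(\,\cdot\,,\phi)$.

Put $\langle\phi,\psi\rangle=\tau((\psi,\phi))$, and let $H$ be the Hilbert space completion. The trace $\tau$ induces a trace $\mathrm{Tr}_\tau$ on left module endomorphisms. The *rank* of $S$ is $\operatorname{rk}S=\mathrm{Tr}_\tau(1)$.

Write the spinor connection, its braiding and the Clifford action as
$$\nabla_S\psi=s^i\otimes\nabla_i\psi,\qquad \sigma_S(\psi\otimes s^j)=s^i\otimes\sigma_{ij}\psi,\qquad s^i\triangleright\psi=c^i\psi .$$
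We abbreviate $c(\xi)=\xi_ic^i$. Written without a basis of $S$, the conditions of [BM] and [LM, §2] are the following.

**Definition.** A *realisation* is a nonzero bimodule $S$, Hermitian as a left module, with linear maps $\nabla_i$, bimodule maps $\sigma_{ij},c^i$ and an antiunitary $J:S\to S$, such that for some signs $\epsilon,\epsilon'$:

- **(R1)** $\nabla_i(a\psi b)=(\partial_ia)\psi b+a(\nabla_i\psi)b+a(\sigma_{ij}\psi)\partial_jb$.
- **(R2)** $J(a\psi b)=b^*(J\psi)a^*$, $\ J^2=\epsilon$, $\ \nabla_iJ=\sigma_{ij}J\nabla_j$, and $Jc^j=\epsilon'c^i\sigma_{ij}J$.
- **(R3)** $[\nabla_j,c^i]=\Gamma^i_{jp}c^p$.
- **(R4)** $c^ic^j+c^jc^i=2g^{ij}h$ for a bimodule automorphism $h$. In the notation of [LM], $h=\kappa\varphi^{-1}$.
- **(R5)** $D=c^i\nabla_i$ is antihermitian.

An *even* realisation also has a hermitian bimodule map $\gamma$ and a sign $\epsilon''$ with

- **(R6)** $\gamma^2=1$, $\ [\gamma,\nabla_i]=0$, $\ \gamma c^i=-c^i\gamma$, and $J\gamma=\epsilon''\gamma J$.

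The associated real spectral triple is $(A,H,\mathrm iD,J)$. Two triples are *equivalent* if a unitary intertwines the representations of $A$ and the operators $D$, $J$ and, if present, $\gamma$.

### 2.3. The general classification

An *elementary bimodule* is a nonzero $\mathcal A$-bimodule $E$, Hermitian as a left module, with three further properties:

- The right action satisfies $\langle\phi,\psi a\rangle=\langle\phi a^*,\psi\rangle$.
- Every bimodule endomorphism is scalar.
- It carries antihermitian operators $\nabla_i$ satisfying (R1) with a scalar matrix $\sigma\in GL_d(\mathbb R)$.

The commutators $[\nabla_i,\nabla_j]$ are then bimodule maps. Hence $[\nabla_i,\nabla_j]=\frac{\mathrm i}{2\pi}f_{ij}$ for a real antisymmetric matrix $f$. We call $(\sigma,f)$ the *type* of $E$, and call $E$ *flat* if $f=0$.

**Theorem A.** *An elementary bimodule of type $(\sigma,f)$ exists if and only if*
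$$\Phi=\begin{pmatrix}\sigma^{-1}(1+f\Theta)&\sigma^{-1}f\\ \sigma^T\Theta-\Theta\sigma^{-1}(1+f\Theta)&\ \sigma^T-\Theta\sigma^{-1}f\end{pmatrix}\tag{2}$$
*has rational entries. In that case the elementary bimodules of this type, up to unitary isomorphism preserving the connection, form a torsor under a $2d$-dimensional torus.*

*Two elementary bimodules are isomorphic as bimodules if and only if they are isomorphic in this stronger sense after imaginary constants are added to the $\nabla_i$.*

The matrix $\Phi$ preserves the quadratic form $(k,n)\mapsto k\cdot n$ on $\mathbb R^{2d}$ and the graph of $-\Theta$.

A *self-conjugate family* is a finite nonempty family $(E_\lambda,\nabla^\lambda)_{\lambda\in I}$ of elementary bimodules, pairwise non-isomorphic as bimodules, with an involution $\lambda\mapsto\bar\lambda$ and antiunitaries $K_\lambda:E_\lambda\to E_{\bar\lambda}$ such that
$$K_\lambda(a\psi b)=b^*(K_\lambda\psi)a^*,\qquad \nabla^{\bar\lambda}_iK_\lambda=(\sigma_{\bar\lambda})_{ij}K_\lambda\nabla^\lambda_j,\qquad K_{\bar\lambda}K_\lambda=\eta_\lambda\in\{\pm1\}.\tag{3}$$

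Given such a family, let $V=\bigoplus V_\lambda$ be a sum of nonzero finite-dimensional Hilbert spaces. Let $\sigma_{ij}$ and $\eta$ act on $V_\lambda$ by the scalars $(\sigma_\lambda)_{ij}$ and $\eta_\lambda$. *Matrix data* consist of block diagonal operators $c^i,b_i,h$, with $h$ invertible, and an antiunitary $C$ with $CV_\lambda=V_{\bar\lambda}$, satisfying
$$\begin{gathered}(c^i)^*=c^i,\quad c^ic^j+c^jc^i=2g^{ij}h,\quad [b_j,c^i]=\Gamma^i_{jp}c^p,\quad (c^ib_i)^*=-c^ib_i,\\ C^2=\epsilon\eta,\qquad b_iC=\sigma_{ij}Cb_j,\qquad Cc^j=\epsilon'c^i\sigma_{ij}C.\end{gathered}\tag{4}$$
In the even case they include a block diagonal hermitian involution $\gamma$ that commutes with the $b_i$, anticommutes with the $c^i$, and satisfies $C\gamma=\epsilon''\gamma C$.

**Theorem B.**

1. *Up to unitary isomorphism, the realisations over $\mathcal A$ are exactly*
$$S=\bigoplus_\lambda E_\lambda\otimes V_\lambda,\qquad \nabla_i=\bigoplus_\lambda(\nabla^\lambda_i\otimes1+1\otimes b_i),\qquad J=\bigoplus_\lambda K_\lambda\otimes C,$$
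*for a self-conjugate family with matrix data. The operators $c^i,h,\gamma$ act on $V$.*
2. *In every realisation, $g$ is definite, $\nabla^\Omega$ is metric compatible, and $\mathrm iD$ is essentially self-adjoint with compact resolvent. If $\nabla^\Omega$ is torsion free, then $\Gamma=0$, and the $b_i$ are antihermitian and commute with the $c^j$.*
3. *Let $g$ be definite. An elementary bimodule occurs in some realisation if and only if $\sigma^Tg\sigma$ is a multiple of $g$. It occurs in one with $h$ scalar if and only if $\sigma^Tg\sigma=g$. The realisation can be chosen even, with $\Gamma=0$ and any prescribed signs.*
4. *The spectral triples realised over $\mathcal P$ are exactly those in part 1 with every $E_\lambda$ flat.*

### 2.4. Minimal rank

Put $\nu=2^{\lfloor d/2\rfloor}$ and $\operatorname{Ad}u=u(\cdot)u^{-1}$.

**Theorem C.** *Every realisation has $\operatorname{rk}S\ge\nu$. Suppose that $\operatorname{rk}S=\nu$, and that $S$ is stably free as a left module. The second condition is automatic if $A=\mathcal P$ or $d=2$. Then $h$ is scalar. Absorb it into $g$, so that $h=1$.*

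1. *For torsion free $\nabla^\Omega$, the spectral triples are, up to equivalence, exactly*
$$H=L^2(\mathcal A,\tau)\otimes V,\qquad D=(\partial_j+\mathrm iw_j)\otimes c^j,\qquad J(x\otimes v)=U^m\alpha(x^*)\otimes Cv.\tag{5}$$
*Here:*
   - *$V$ is an irreducible Clifford module;*
   - *$\sigma\in GL_d(\mathbb Z)$ satisfies $\sigma^2=1$ and $\sigma^Tg\sigma=g$;*
   - *$w\in\mathbb R^d$ and $m=-(1+\sigma)w\in\mathbb Z^d$;*
   - *$\alpha$ is a $*$-automorphism with $\alpha(U^l)\in\mathbb TU^{\sigma l}$ and $\alpha^2=\operatorname{Ad}U^{-m}$;*
   - *$C$ is an antiunitary, unique up to phase, with $Cc(\xi)=\epsilon'c(\sigma\xi)C$ for $\xi\in\mathbb R^d$.*

   *For given $\sigma$, both signs $\epsilon'$ occur if $d$ is even, and exactly one if $d$ is odd. A grading exists exactly when $d$ is even, and is unique up to sign.*

2. *Fix $V$, $\epsilon'$ and the grading. The only equivalences are $(\alpha,w)\sim(\operatorname{Ad}U^{-k}\circ\alpha,\ w-k)$ for $k\in\mathbb Z^d$.*

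3. *For the flip braiding $\sigma=1$ there are exactly $4^d$ classes. They are indexed by $(m,n)\in(\mathbb Z/2)^d\times(\mathbb Z/2)^d$, with*
$$w=-\tfrac12m,\qquad \alpha(U^l)=e\big(\tfrac12(\Theta m+n)\cdot l\big)U^l,\qquad J^2=(-1)^{m\cdot n}C^2 .$$
*When $C$ is the standard charge conjugation, $2^{d-1}(2^d+1)$ classes have KO-dimension $d$. The other $2^{d-1}(2^d-1)$ have KO-dimension $d+4$.*

4. *Only the class with $\sigma=1$ and $(m,n)=(0,0)$ has a central basis.*

5. *If $\nabla^\Omega$ has torsion, the triple still has the form (5), except that the Clifford action of a constant real 3-form is added to $D$.*

For $d=2$, parts 4 and 5 recover the uniqueness theorem of [LM]. The two triples found there both belong to the class $(0,0)$, with the two values of $\epsilon'$. The full list for $d=2$ consists of 16 classes with $\sigma=1$ and a 4-torus of classes with $\sigma=-1$; see §6.

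### 2.5. Non-free spinor modules

**Theorem D.** *Let $d=2$, $A=\mathcal A$ and $\Theta_{12}=\theta\notin\mathbb Q$.*

1. *A realisation that is not free as a left module exists for some metric if and only if $\theta$ is a quadratic irrational.*
2. *Let $\mathbb Q(\theta)=\mathbb Q(\sqrt\delta)$ with $\delta>1$ squarefree, and let $g$ be the Euclidean metric. A non-free realisation exists if and only if $\delta\not\equiv7\pmod8$. One with $\varphi=\mathrm{id}$ exists if and only if $\delta$ is a sum of two squares.*

Our $\theta$ is the parameter of [LM] divided by $-2\pi$.

## 3. Preliminaries

The algebras $M_N(\mathcal A)$ are closed under holomorphic functional calculus in their $C^*$-completions. By (1), the weak closure of $\mathcal A$ on $L^2(\mathcal A,\tau)$ is a $\mathrm{II}_1$ factor. We also use the following published results.

**(F1)** [Jo] Let $M,M_1$ be commuting $\mathrm{II}_1$ factors on a nonzero Hilbert space $H$ that has finite dimension over each. Then $[M':M_1]=\dim_MH\cdot\dim_{M_1}H\ge1$, and $M'\cap M_1'$ is finite-dimensional.

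**(F2)** [Ne] Suppose a finite-dimensional real Lie algebra acts by antihermitian operators on a dense invariant domain, and the sum $\Delta$ of the squares of a basis is essentially self-adjoint. Then the action integrates to a unitary representation of the simply connected group. Its generators are the closures of the given operators, and its smooth vectors are $\bigcap_n\operatorname{dom}\bar\Delta^n$.

**(F3)** [Co] For a left connection on a finitely generated projective module, the matrix $\operatorname{ch}(S)=(-2\pi\mathrm i\,\mathrm{Tr}_\tau[\nabla_i,\nabla_j])$ is independent of the connection. This is algebraic and holds for both choices of $A$. Thus $\operatorname{ch}$ is additive and vanishes on stably free modules. For an elementary bimodule, $\operatorname{ch}(E)=\operatorname{rk}(E)f$.

**(F4)** [MR, §12.3] Finitely generated projective modules over an iterated skew Laurent extension of a field, such as $\mathcal P$, are stably free.

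**(F5)** [PV, Co, Ri1] For $d=2$, $K_0(\mathcal A)=\mathbb Z[1]\oplus\mathbb Z[p]$, where $p$ has irrational rank and $\operatorname{ch}(p)\neq0$. Cancellation holds. Hence a projective module is free if its rank is an integer, or if its $\operatorname{ch}$ vanishes.

In a Hermitian module,
$$(\psi,\phi)=\sum_k\langle U^k\phi,\psi\rangle U^k.\tag{6}$$
The map $\beta_\phi:L^2(\mathcal A,\tau)\to H$, $a\mapsto a\phi$, satisfies
$$\|\beta_\phi\|^2\le\|(\phi,\phi)\|,\qquad \beta_\phi^*\psi=(\psi,\phi),\tag{7}$$
because $\|a\phi\|^2=\tau(a(\phi,\phi)a^*)$. Choose a dual basis, so that $\psi=\sum_r(\psi,\chi_r)\phi_r$. Every left module map $T$ between Hermitian modules equals $\sum_r\beta_{T\phi_r}\beta_{\chi_r}^*$. It is therefore bounded, and its adjoint is again a left module map.

**Lemma 1.** *Let $E$ be a dense submodule of a $*$-representation $H$ of $\mathcal A$. Suppose that (6) lies in $\mathcal A$ for all $\phi,\psi\in E$. Suppose also that $\beta=(\beta_{\phi_1},\dots,\beta_{\phi_N}):L^2(\mathcal A,\tau)^N\to H$ is onto for some $\phi_r\in E$. Then $E$ is isometrically isomorphic to $\mathcal A^Np$ for a projection $p\in M_N(\mathcal A)$.*

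*Proof.* Formula (7) still holds. The operator $\beta^*\beta$ is right multiplication by the Gram matrix $((\phi_r,\phi_s))\in M_N(\mathcal A)$. Since $\beta$ is onto, $0$ is not an accumulation point of its spectrum. So the support projection $p$ of the Gram matrix, and its inverse square root $y$ on that support, lie in $M_N(\mathcal A)$.

The unitary $x\mapsto\beta(xy)$ from $L^2(\mathcal A,\tau)^Np$ to $H$ maps $\mathcal A^Np$ into $E$. Its inverse $\psi\mapsto(\beta^*\psi)y$ maps $E$ into $\mathcal A^Np$. ∎

By the dual basis formula, Lemma 1 applies to every Hermitian $\mathcal A$-module. The next lemma is standard elliptic theory; compare [CR, NS].

**Lemma 2.** *Let $E$ be a Hermitian $\mathcal A$-module with an antihermitian left connection, and let $Q$ be a real positive definite matrix. Then $\Delta_Q=-Q^{ij}\nabla_i\nabla_j$ is essentially self-adjoint on $E$ with compact resolvent, and $\bigcap_n\operatorname{dom}\bar\Delta_Q^n=E$. Moreover,*
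$$\operatorname{Tr}e^{-s\Delta_Q}\sim\operatorname{rk}(E)\,(\pi/s)^{d/2}(\det Q)^{-1/2}\qquad(s\downarrow0).$$

*Proof.* Write $E=\mathcal A^Np$. Give the complement the connection $x\mapsto(\partial_ix)(1-p)$. The sum connection on $\mathcal A^N$ is $\partial_i$ plus right multiplication by a matrix over $\mathcal A$. Its Laplacian is $\Delta'=\Delta_0+\mathcal V$, where $\Delta_0=-Q^{ij}\partial_i\partial_j$ and $\mathcal V$ has order one on the Sobolev scale of $\Delta_0$. The Kato–Rellich theorem and induction along this scale give the first three claims.

For small $u$, both heat operators have trace $O(u^{-d/2})$ by min–max, and $\|\mathcal Ve^{-u\Delta_0}\|=O(u^{-1/2})$. Duhamel's formula, split at $u=s/2$, gives
$$\|e^{-s\Delta'}-e^{-s\Delta_0}\|_1=O(s^{(1-d)/2}).$$
Finally, $\operatorname{Tr}(pe^{-s\Delta_0})=\operatorname{rk}(E)\sum_ke^{-sk\cdot Qk}$. ∎

Write $L_k\psi=U^k\psi$ and $R_l\psi=\psi U^l$. Condition (R1) gives
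$$L_k^{-1}\nabla_iL_k=\nabla_i+\mathrm ik_i,\qquad R_l^{-1}\nabla_iR_l=\nabla_i+\mathrm i\sigma_{ij}l_j.\tag{8}$$
The following observation will replace the central basis assumption.

**Lemma 3.** *If the $R_l$ are unitary, $T$ is bounded, and $R_l^{-1}TR_l=T+l_jT_j$ for all $l\in\mathbb Z^d$, then every $T_j$ vanishes.*

*Proof.* We have $\|l_jT_j\|\le2\|T\|$ for all $l$. ∎

## 4. Proof of Theorem A

### Step 1. Passage to a group

Let $E$ be elementary of type $(\sigma,f)$. By Lemma 2 and (F2), the unitaries $W(t)=\exp(2\pi t\cdot\nabla)$ satisfy
$$W(t)W(t')=e(\tfrac12t\cdot ft')W(t+t'),$$
and $E$ is their space of smooth vectors. By (8),
$$W(t)L_k=e(t\cdot k)L_kW(t),\qquad W(t)R_l=e(t\cdot\sigma l)R_lW(t).$$

For any pair $(\sigma,f)$, these relations and those among the $L_k,R_l$ define a central extension $\tilde G$ of $G=\mathbb R^d\times\mathbb Z^d\times\mathbb Z^d$ by $\mathbb T$. We consider only continuous unitary representations in which $\mathbb T$ acts by scalar multiplication, and we write $\pi(t,k,l)=W(t)L_kR_l$.

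The representation coming from $E$ is irreducible. Indeed, an operator commuting with it preserves the smooth vectors and is a bimodule map.

For $x=(t,k,l)$ and $x'=(t',k',l')$ we have $\pi(x)\pi(x')=e(\omega(x,x'))\pi(x')\pi(x)$, where
$$\omega(x,x')=t\cdot(ft'+k'+\sigma l')-k\cdot(t'-\Theta k')-l\cdot(\sigma^Tt'+\Theta l').\tag{9}$$
The centre of $\tilde G$ is therefore the preimage of
$$Z=\{(t,k,l)\in G:\ ft+k+\sigma l=0,\ \ t-\Theta k\in\mathbb Z^d,\ \ \sigma^Tt+\Theta l\in\mathbb Z^d\}.$$

Consider the $2d$-dimensional real subspace of $\mathbb R^{3d}$ defined by $ft+k+\sigma l=0$. Both $(t,l)$ and $(k,t-\Theta k)$ are linear coordinates on it, and there
$$\Phi(k,\ t-\Theta k)=(-l,\ \sigma^Tt+\Theta l).$$
So $Z\cong\mathbb Z^{2d}\cap\Phi^{-1}\mathbb Z^{2d}$. In particular, $Z$ has rank $2d$ if and only if $\Phi$ is rational.

### Step 2. Rationality is necessary

Let $N=\ker f$, so that $N^\perp=\operatorname{im}f$. The operators $-\mathrm iu\cdot\nabla$, $u\in N$, commute with every $\nabla_i$. They preserve the finite-dimensional eigenspaces of $\Delta_1=-\nabla_i\nabla_i$. Hence $H=\bigoplus H_q$ is the sum of their joint eigenspaces, with eigenvalues $q\in N$.

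The Stone–von Neumann theorem for $W(N^\perp)$ gives $H_q=\mathcal F\otimes Y_q$, where $\mathcal F$ is the irreducible representation. On $H_q$, the operator $\Delta_1$ is $|q|^2$ plus a harmonic oscillator on $\mathcal F$ that is independent of $q$. Since $\Delta_1$ has compact resolvent, each $Y_q$ is finite-dimensional, and each bounded set contains only finitely many of the $q$.

The operator $L_kR_l$ shifts $q$ by $\varpi(k,l)=\mathrm{pr}_N(k+\sigma l)$. Thus $\Lambda_0=\varpi(\mathbb Z^{2d})$ is discrete. It spans $N$, so it is a lattice in $N$. Consequently $\Lambda=\ker\varpi$ has rank $2d-\dim N$.

For $v=(k,l)\in\Lambda$, put $x_v=(t,k,l)$, where $t\in N^\perp$ solves $ft+k+\sigma l=0$. The map $v\mapsto x_v$ is additive. The operator $\pi(x_v)$ commutes with $W(\mathbb R^d)$, so it acts on the factor $Y_q$. Fix $q$ with $n=\dim Y_q>0$. Taking determinants in the commutation relation gives $n\,\omega(x_v,x_{v'})\in\mathbb Z$ for all $v,v'\in\Lambda$.

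The character $e(\omega(x_{nv},\cdot))$ is therefore trivial on $\mathbb R^d\times\Lambda$, and it factors through $\Lambda_0$. For $u\in N$ we have $\omega((u,0,0),x')=u\cdot\varpi(k',l')$. Every character of $\Lambda_0$ arises from such a $u$. So $x_{nv}-(u,0,0)\in Z$ for a suitable $u$.

Thus $Z$ projects onto a subgroup containing $n\Lambda$. The kernel of this projection contains the lattice in $N$ dual to $\Lambda_0$. Hence $Z$ has rank $2d$, and $\Phi$ is rational.

### Step 3. A compact quotient

From now on let $\Phi$ be rational. Put $G_L=\{(0,k,0)\}$ and $\bar G=G/(Z+G_L)$. The projection of $Z$ to the coordinates $(t,l)$ is a full lattice in $\mathbb R^{2d}$, so $\bar G$ is compact.

Let $X=\{(t,k,l)\in G:t-\Theta k\in\mathbb Z^d\}$. Each $x\in X$ defines a character $e(\omega(\cdot,x))$ of $\bar G$. We claim that every character arises in this way.

It suffices to show that these characters separate points. Write $t=\Theta k+n$ and $y=ft'+k'+\sigma l'$. Then (9) becomes
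$$\omega(x,x')=n\cdot y-k\cdot\big(t'-\Theta(k'-y)\big)-l\cdot(\sigma^Tt'+\Theta l').$$
If this is an integer for all $n,k,l\in\mathbb Z^d$, then $y\in\mathbb Z^d$ and $x'-(0,y,0)\in Z$. This proves the claim.

### Step 4. The irreducible representations

The characters of the centre of $\tilde G$ that restrict to the identity on $\mathbb T$ form a torsor under $\hat Z\cong\mathbb T^{2d}$. Each is the central character of an irreducible representation: induce it to $\tilde G$ and disintegrate.

Let $\pi,\pi'$ be irreducible with the same central character. The group $\bar G$ acts on the bounded intertwiners of the $L_k$ by $T\mapsto\pi'(x)T\pi(x)^{-1}$, strongly continuously. Each such $T$ is determined by its Fourier coefficients $T_\chi$. By Step 3 we can write $\chi=e(\omega(\cdot,x))$ with $x\in X$, and then
$$T_\chi\,\pi(x)^{-1}\ \text{ intertwines }\pi\text{ and }\pi'.\tag{10}$$

### Step 5. Each irreducible representation gives an elementary bimodule

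Let $E$ be the Fréchet space of smooth vectors for $W$, and let $2\pi\nabla_i$ be the generators of $W$. By (8), the seminorms of $L_k\psi$ and $R_l\psi$ grow polynomially in $k,l$. So $E$ is an $\mathcal A$-bimodule satisfying (R1).

With $P_j=-\mathrm i\nabla_j$ we have
$$k_j\langle L_k\phi,\psi\rangle=\langle L_k\phi,P_j\psi\rangle-\langle L_kP_j\phi,\psi\rangle .$$
Iterating shows that (6) defines a continuous form $E\times E\to\mathcal A$. By (7), $\phi\mapsto\beta_\phi$ is norm continuous.

Fix $\phi\ne0$ in $E$. Since $\beta_\phi\beta_\phi^*=\sum_k|L_k\phi\rangle\langle L_k\phi|$, we have
$$\pi(x)\beta_\phi\beta_\phi^*\pi(x)^{-1}=\beta_{\pi(x)\phi}\beta_{\pi(x)\phi}^*.$$
This is a norm continuous function on $\bar G$. Its average is nonzero, positive and commutes with $\pi$, so it is a positive scalar. Some finite convex combination of its values is therefore invertible. By Lemma 1, $E$ is a Hermitian module.

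Now let $T$ be a bimodule endomorphism of $E$. By (10), each nonzero $T_\chi$ is a multiple of some $\pi(x)$ with $x=(t,k,l)\in X$. It commutes with the right action because $T$ does. Hence $\sigma^Tt+\Theta l\in\mathbb Z^d$.

Since $\Phi$ is rational, $(nt,nk,l')\in Z$ for some integer $n\ge1$ and some $l'$. Then $\Theta(nl-l')\in\mathbb Z^d$, so $l'=nl$ by (1). It follows that $ft+k+\sigma l=0$, and $x\in Z$. Thus $\chi=1$ and $T$ is scalar. So $E$ is elementary.

### Step 6. Uniqueness

By Step 5, any two irreducible representations are nonzero normal left modules over the same $\mathrm{II}_1$ factor. So there is a nonzero bounded intertwiner of the $L_k$. If the central characters agree, (10) shows that the representations are equivalent. The elementary bimodules of type $(\sigma,f)$ therefore correspond bijectively to central characters.

Finally, let $T$ be a bimodule isomorphism between elementary bimodules. Then $T^*T$ is scalar, so we may take $T$ unitary and identify the bimodules. The difference of the two connections is a left module map. By (8) and Lemma 3, the matrices $\sigma$ agree and the difference is a bimodule map. It therefore consists of imaginary constants. ∎

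### Two consequences

**Lemma 4.** *Let $E$ be elementary of type $(\sigma,f)$. Let $K:E\to\bar E$ be the canonical antiunitary onto the conjugate bimodule, and put $\bar\nabla_i=(\sigma^{-1})_{ij}K\nabla_jK^{-1}$. Then $\bar E$ is elementary of type $(\sigma^{-1},-\sigma^{-1}f\sigma^{-T})$, and $\operatorname{rk}\bar E=|\det\sigma|\operatorname{rk}E$.*

*Proof.* Direct substitution gives (R1) and the type. Up to phases, the associated representation is
$$\bar\pi(t,k,l)=K\pi(\sigma^{-T}t,-l,-k)K^{-1}.$$
It is irreducible, its group $Z$ has rank $2d$, and its smooth vectors are $KE$. So Step 5 applies. The Laplacian $-\bar\nabla_i\bar\nabla_i$ equals $K\Delta_QK^{-1}$ with $Q=\sigma^{-T}\sigma^{-1}$. Lemma 2 now gives the rank. ∎

**Lemma 5.** *A flat elementary bimodule is free as a left module. It has a basis that is orthonormal for $(\ ,\ )$ and consists of joint eigenvectors of the $\nabla_i$.*

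*Proof.* The operators $P_i=-\mathrm i\nabla_i$ commute. By Lemma 2, they are jointly diagonalisable, with finite total multiplicity in every bounded set. The operator $L_k$ shifts joint eigenvalues by $k$. Take orthonormal bases of the joint eigenspaces with eigenvalue in $[0,1)^d$. Their translates form an orthonormal basis of $H$, and $E$ consists of the rapidly decreasing combinations. ∎

## 5. Proof of Theorem B

### Step 1. Decomposition of the bimodule

This step works over both $\mathcal P$ and $\mathcal A$.

Right multiplication by $a$ is $Ja^*J^{-1}$. So the $R_l$ are unitary, and $H$ has finite dimension over the factors generated by the left and right actions. Let $B$ be the algebra of bimodule endomorphisms of $S$. It is closed under adjoints, and by (F1) it is a finite-dimensional $C^*$-algebra.

For $b\in B$, the commutator $[\nabla_i,b]$ is a left module map, so it is bounded. By (8),
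$$R_l^{-1}[\nabla_i,b]R_l=[\nabla_i,b]+\mathrm il_j[\sigma_{ij},b].$$
Lemma 3 shows that every $\sigma_{ij}$ is central in $B$, and that $[\nabla_i,B]\subset B$.

The map $\psi\mapsto(\nabla_i\psi,\phi)-\partial_i(\psi,\phi)$ is left linear, so it equals $(\psi,\nabla_i^\dagger\phi)$ for a unique $\nabla_i^\dagger\phi\in S$. Applying $\tau$ shows that $\nabla_i^\dagger$ is a formal adjoint of $\nabla_i$. The operator $T_i=\nabla_i+\nabla_i^\dagger$ is a left module map, and
$$R_l^{-1}T_iR_l=T_i+\mathrm il_j(\sigma_{ij}-\sigma_{ij}^*).$$
By Lemma 3, $\sigma_{ij}=\sigma_{ij}^*$ and $T_i\in B$.

The antihermitian operator $\nabla_i-\frac12T_i$ defines a $*$-derivation of $B$. This derivation is implemented by an antihermitian element of $B$. Subtracting that element gives antihermitian operators $\nabla_i^0\in\nabla_i+B$ that commute with $B$.

Write $B=\bigoplus_\lambda\operatorname{End}V_\lambda$. Matrix units give
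$$S=\bigoplus_\lambda E_\lambda\otimes V_\lambda,\qquad \nabla_i^0=\bigoplus_\lambda\nabla_i^\lambda\otimes1 .$$
Each $E_\lambda$ has only scalar bimodule endomorphisms, and $\sigma$ acts on it by a real matrix $\sigma_\lambda$.

### Step 2. The real structure

Let $A=\mathcal A$. Conjugation by $J$ is an antilinear involutive $*$-automorphism of $B$. It induces an involution $\lambda\mapsto\bar\lambda$ on the blocks, and it is implemented by antiunitaries $V_\lambda\to V_{\bar\lambda}$. Hence $J=\bigoplus K_\lambda\otimes C$, where the $K_\lambda$ satisfy the first identity in (3).

The product $K_{\bar\lambda}K_\lambda$ is a unitary scalar. If $\lambda\ne\bar\lambda$, rescale so that it is $1$. If $\lambda=\bar\lambda$, it commutes with the antilinear map $K_\lambda$, so it is $\pm1$.

Multiply $\nabla_iJ=\sigma_{ij}J\nabla_j$ by $L_l$ on the left and $R_l$ on the right. By (8), $\sigma_{ij}J\sigma_{jp}=\delta_{ip}J$. Thus $\sigma_{\bar\lambda}\sigma_\lambda=1$, and each $E_\lambda$ is elementary.

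The operators $(\sigma_{\bar\lambda})_{ij}K_\lambda\nabla^\lambda_jK_\lambda^{-1}$ are antihermitian and satisfy (R1) on $E_{\bar\lambda}$. They therefore differ from the $\nabla^{\bar\lambda}_i$ by imaginary constants. For each pair $\lambda\ne\bar\lambda$, use them to redefine one of the two connections. For $\lambda=\bar\lambda$, this operation is an affine involution on connections, and we replace $\nabla^\lambda$ by the average of itself and its image. Now (3) holds.

The operators $c^i,h,\gamma$ and $b_i=\nabla_i-\bigoplus\nabla^\lambda_i\otimes1$ lie in $B$. Since $L_k^{-1}DL_k-D=\mathrm ic(k)$, condition (R5) forces $(c^i)^*=c^i$. Substitution now shows that (R2)–(R6) are equivalent to the conditions on matrix data. This proves part 1 in both directions.

### Step 3. The metric and the connection

For real $\xi$ we have $(\xi\cdot g\xi)h=c(\xi)^2\ge0$, and $h$ is invertible. So $g$ is definite. Changing the signs of both if necessary, assume that $g>0$ and $h>0$.

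Commute the Clifford relation with $b_j$ and take the trace on $V$. This gives
$$(\Gamma^i_{jp}g^{pq}+\Gamma^q_{jp}g^{ip})\operatorname{Tr}h=0,$$
which is metric compatibility.

Suppose that $\nabla^\Omega$ is also torsion free. Then $(g^{-1})_{qi}\Gamma^i_{jp}$ is antisymmetric in $q,p$ and symmetric in $j,p$, so it vanishes. Hence $[b_j,c^i]=0$ and $c^j(b_j+b_j^*)=0$. Anticommuting the last identity with $c^i$ gives $b_j^*=-b_j$.

Put $D_0=\bigoplus\nabla^\lambda_i\otimes c^i$. On each block, $-D_0^2$ is $\Delta_g\otimes h$ plus a bounded operator. By Lemma 2 it is essentially self-adjoint with compact resolvent. The same then holds for $\mathrm iD_0$, and for its bounded hermitian perturbation $\mathrm iD$. This proves part 2 over $\mathcal A$. Step 5 extends it to $\mathcal P$.

### Step 4. Which bimodules occur

On $V_{\bar\lambda}$ we have $Cc(\xi)=\epsilon'c(\sigma_\lambda\xi)C$. Squaring and taking traces gives
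$$(\xi\cdot g\xi)\operatorname{Tr}_{V_{\bar\lambda}}h=(\sigma_\lambda\xi\cdot g\sigma_\lambda\xi)\operatorname{Tr}_{V_\lambda}h.$$
Since $\dim V_\lambda=\dim V_{\bar\lambda}$, this proves both necessity statements in part 3.

Conversely, suppose that $g>0$ and $\sigma^Tg\sigma=\rho g$. Take a graded Clifford module $V_0$ for $g$, with $h=1$, and the canonical antiunitary $C_0:V_0\to\bar V_0$. Put
$$S=(E\otimes V_0)\oplus(\bar E\otimes\bar V_0),\tag{11}$$
with the connections $\nabla$ and $\bar\nabla$ of Lemma 4. Let $J$ be $K\otimes C_0$ on the first summand and $\epsilon(K\otimes C_0)^{-1}$ on the second.

On $\bar V_0$, take the Clifford action $\xi\mapsto\epsilon'C_0c(\sigma\xi)C_0^{-1}$, the grading $\epsilon''C_0\gamma C_0^{-1}$, and $h=\rho$. Then (R1)–(R6) hold by substitution, with $\Gamma=0$. This proves part 3.

### Step 5. The polynomial torus

Let $S$ be a realisation over $\mathcal P$. A dual basis identifies $S$ with $\mathcal P^Np$ for an idempotent $p$. By (7), the norm of $S$ is equivalent to the $L^2$ norm. In these coordinates, $\nabla_i$ is $\partial_i$ plus right multiplication by a matrix.

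The completion of $S$ in the seminorms $\|\nabla_{i_1}\cdots\nabla_{i_n}\psi\|$, $n\ge0$, is therefore the Hermitian $\mathcal A$-module $\mathcal A^Np\subset H$. Left module maps are continuous in these seminorms. So is $J$, by repeated use of $\nabla_iJ=\sigma_{ij}J\nabla_j$. Extend all the maps by continuity, and put $\psi a=Ja^*J^{-1}\psi$. This gives a realisation over $\mathcal A$ with the same $H$, $J$, $\gamma$ and closure of $D$.

Apply Step 1 over $\mathcal P$. The curvature of $\nabla^0$ is scalar on each block, so it vanishes by (F3) and (F4). Now decompose the completed realisation as in part 1. There $\nabla^0_i=\bigoplus(\nabla_i^\lambda\otimes1+1\otimes b_i')$ for some matrices $b'_i$. Hence
$$\tfrac{\mathrm i}{2\pi}(f_\lambda)_{ij}+[b_i',b_j']=0\quad\text{on }V_\lambda .$$
Taking the trace gives $f_\lambda=0$.

Conversely, suppose that every $E_\lambda$ is flat. By Lemma 5, the span of the joint eigenvectors in $E_\lambda$ is a free Hermitian $\mathcal P$-module. These spans are preserved by the $R_l$ and $\nabla^\lambda_i$, and are permuted by the $K_\lambda$. With the same matrix data they give a realisation over $\mathcal P$ whose completion is the given one. ∎

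## 6. Proof of Theorem C

By Step 5 of §5 we may work over $\mathcal A$. The cases in which stable freeness is automatic follow from (F4) and (F5).

**The rank.** Put $r_\lambda=\operatorname{rk}E_\lambda$. The right dimension of the completion of $E_\lambda$ is $r_{\bar\lambda}$, so $r_\lambda r_{\bar\lambda}\ge1$ by (F1). The operator $h$ commutes with the $c^i$, and each of its eigenspaces in $V_\lambda$ is a Clifford module. Hence
$$\operatorname{rk}S=\sum_\lambda r_\lambda\dim V_\lambda\ \ge\ \nu\sum_\lambda\tfrac12(r_\lambda+r_{\bar\lambda})\ \ge\ \nu|I|.$$
If $\operatorname{rk}S=\nu$, then $S=E\otimes V$ with $\operatorname{rk}E=1$, $V$ irreducible and $h$ scalar. If $S$ is also stably free, then $f=0$ by (F3).

**Part 1.** By Theorem B(2), the $b_i$ are imaginary scalars. Absorb them into the connection on $E$. By Lemma 5, $E=\mathcal A$ as a left module, with $P_j=-\mathrm i\nabla_j=-\mathrm i\partial_j+w_j$ for some $w\in\mathbb R^d$. The joint eigenspaces are the lines $\mathbb CU^k$, with eigenvalues $k+w$.

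The right action has the form $x\cdot b=x\alpha(b)$ for a $*$-homomorphism $\alpha$. By (8), $\sigma$ is integral and $\alpha(U^l)\in\mathbb TU^{\sigma l}$. Since $\lambda=\bar\lambda$, we have $\sigma^2=1$, so $\alpha$ is an automorphism. Theorem B(3) gives $\sigma^Tg\sigma=g$.

The relation $P_iK=-\sigma_{ij}KP_j$ shows that $K(1)$ has eigenvalue $-\sigma w$. After a phase is moved into $C$, we get $K(1)=U^m$ with $m=-(1+\sigma)w$. Therefore
$$K(x)=K(1)\cdot x^*=U^m\alpha(x^*).$$
The remaining condition $K(x\cdot b)=b^*K(x)$ says exactly that $\alpha^2=\operatorname{Ad}U^{-m}$.

Conversely, take data as in part 1. Then $K$ is antiunitary, and it sends the eigenvalue $k+w$ to $m-\sigma k+w=-\sigma(k+w)$. Since $\sigma m=m$ and $\alpha^2(U^m)=U^m$, we have $\alpha(U^m)=\eta U^m$ with $\eta=\pm1$. Consequently
$$K^2x=U^m\alpha^2(x)\alpha(U^{-m})=\eta x.\tag{12}$$
So (3) holds.

For even $d$ there is one irreducible Clifford module. For odd $d$ there are two, exchanged by $c\mapsto-c$. Together with Schur's lemma, this gives the statements about $C$, $\epsilon'$ and $\gamma$. It also gives $C^2=\pm1$ and $C\gamma=\pm\gamma C$. Theorem B(1) now provides the realisation.

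**Part 2.** An equivalence commutes with the $c^i$, since $L_k^{-1}DL_k-D=\mathrm ic(k)$. So it has the form $T\otimes1$. It preserves the smooth domain $\mathcal A\otimes V$ of $D$. It intertwines the $\nabla_j$, since $c^iD+Dc^i=2g^{ij}\nabla_j$.

Thus $T(1)$ is a joint eigenvector, and $T(x)=xU^k$ up to a phase. Comparing eigenvalues gives $w'=w-k$. Comparing the right actions $Ja^*J^{-1}$ gives $\alpha'=\operatorname{Ad}U^{-k}\circ\alpha$.

Conversely, this $T$ intertwines the Dirac operators, and it intertwines the real structures up to a phase. Multiplying $T$ by a scalar removes that phase.

**Part 3.** If $\sigma=1$, then $w=-m/2$ and $\alpha(U^l)=e(t\cdot l)U^l$ for some $t\in\mathbb R^d/\mathbb Z^d$. We have $U^{-m}U^lU^m=e(\Theta m\cdot l)U^l$. So the condition on $\alpha^2$ is $t=\frac12(\Theta m+n)$ with $n\in\mathbb Z^d/2\mathbb Z^d$.

The equivalence in part 2 sends $(m,n)$ to $(m+2k,n)$. Hence there are $4^d$ classes. In (12),
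$$\eta=e(t\cdot m)=(-1)^{m\cdot n}.$$
The number of pairs with $m\cdot n$ even is $2^d+(2^d-1)2^{d-1}=2^{d-1}(2^d+1)$. Changing the sign of $J^2$ alone shifts the KO-dimension by $4$.

**Part 4.** A central basis gives a nonzero $x=\sum x_kU^k$ with $U^lx=x\alpha(U^l)$ for all $l$. The sequence $|x_k|$ is square summable and invariant under translation by $(\sigma-1)l$. So $\sigma=1$.

If $x_k\ne0$, then $\alpha=\operatorname{Ad}U^{-k}$. This means $\frac12(\Theta m+n)\equiv\Theta k\pmod{\mathbb Z^d}$. By (1), $m=2k$, and then $n$ is even. The class $(0,0)$ plainly has a central basis.

**Part 5.** By metric compatibility, each matrix $(\Gamma^i_{jp})_{i,p}$ lies in the complex orthogonal Lie algebra of $g$. So $b_j$ is a quadratic Clifford element plus a scalar. Hence $c^jb_j=c(v)+c(\zeta)$ for a complex vector $v$ and a complex 3-form $\zeta$.

The odd part of the Clifford algebra acts faithfully on $V$, so we may compare degrees. Antihermiticity makes $v$ imaginary and $\zeta$ real. By (4), $C(c^jb_j)=\epsilon'(c^jb_j)C$, whose degree one part is $v=\sigma\bar v$. Thus the scalars $v_j$, in place of the $b_j$, satisfy (4) with $\Gamma=0$. The resulting realisation has the same $J$ and the Dirac operator $D-c(\zeta)$. ∎

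**The case $d=2$.** Since $\alpha$ preserves the commutation relation, $\det\sigma=1$, and so $\sigma=\pm1$. For $\sigma=1$ there are 16 classes: 10 of KO-dimension 2 and 6 of KO-dimension 6. For $\sigma=-1$, every $w$ and every $\alpha(U^l)=e(t\cdot l)U^{-l}$ is allowed. The classes form the 4-torus obtained from $\mathbb T^2\times\mathbb R^2$ by identifying $(t,w)\sim(t-\Theta k,w-k)$.

**Comparison with [PS, V1].** The classes $(m,0)$ are the $2^d$ isospectral deformations of the classical spin structures. The class $(m,n)$ has the same $(\mathcal A,H,D,\gamma)$ as $(m,0)$, but its right action is twisted by $U^l\mapsto(-1)^{n\cdot l}U^l$. It is also equivariant, because the $P_j$ commute with $D$ and $\gamma$ and anticommute with $J$.

So the classes with $n\ne0$ and $m\cdot n$ even are equivariant real spectral triples of KO-dimension $d$ that those lists omit. In [PS] they arise when one or both of the phase parameters $\phi,\psi$ of $J$ equal $\pi$ and any remaining one is $0$. The order-one equations there depend only on $e^{2\mathrm i\phi}$ and $e^{2\mathrm i\psi}$, so these values admit the same linear solutions as $\phi=\psi=0$. The additional classes give new real structures for the same $2^d$ Dirac operators.

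## 7. Proof of Theorem D

Put $\mathsf j=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, so that $\Theta=\theta\mathsf j$. For quadratic $\theta$, let $\theta'$ be its Galois conjugate.

**Lemma 6.** *Non-flat elementary bimodules exist only if $\theta$ is quadratic. In that case their types are exactly*
$$\sigma=\frac{M}{\theta-r},\qquad f=\frac{\mathsf j}{\theta-r},$$
*where $r\in\mathbb Q$, $M\in GL_2(\mathbb Q)$ and $\det M=(\theta-r)(\theta'-r)$.*

*Proof.* Let $f=\mu\mathsf j$ with $\mu\ne0$. Put
$$Y=\mu\sigma^{-1},\qquad r=\theta-\frac1\mu,\qquad r'=\theta+\frac{\mu}{\det Y}.$$
Then $(\theta-r)(r'-\theta)=1/\det Y$. Using $\mathsf j^2=-1$ and $Y^{-T}=-\mathsf jY\mathsf j/\det Y$, formula (2) becomes
$$\Phi=\begin{pmatrix}-rY&Y\mathsf j\\ (rr'+1/\det Y)\,\mathsf jY&\ -r'\,\mathsf jY\mathsf j\end{pmatrix}.$$
This is rational if and only if $Y$, $r$ and $r'$ are rational.

In that case $\theta$ is quadratic, with $\theta+\theta'=r+r'$. The matrix $M=Y^{-1}$ has determinant $(\theta-r)(\theta'-r)$. Conversely, the stated data give $Y=M^{-1}$ and $r'=\theta+\theta'-r$, which are rational. Theorem A completes the proof. ∎

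**A criterion for non-freeness.** For $d=2$, Lemma 4 shows that $\bar E$ has curvature $-f/\det\sigma$ and rank $|\det\sigma|\operatorname{rk}E$. Therefore
$$\operatorname{ch}(\bar E)=-\operatorname{sgn}(\det\sigma)\operatorname{ch}(E).$$
In a realisation, $E_{\bar\lambda}\cong\bar E_\lambda$ and $\dim V_{\bar\lambda}=\dim V_\lambda$. So the summands with $\det\sigma_\lambda>0$ contribute zero in total to $\operatorname{ch}(S)$. By (F5), a non-free realisation must contain a non-flat summand with $\det\sigma<0$.

Conversely, let $E$ be non-flat, with $\det\sigma<0$ and $\sigma^Tg\sigma=\rho g$. Then the realisation (11) has $\operatorname{ch}(S)=2\dim V_0\operatorname{ch}(E)\ne0$, so it is not free.

With Theorem B(3), this proves the following criterion. A non-free realisation exists if and only if some $\sigma$ in Lemma 6 is orientation reversing and conformal for $g$. One with $\varphi=\mathrm{id}$ exists if and only if such a $\sigma$ has determinant $-1$.

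**Part 1.** Lemma 6 shows that $\theta$ must be quadratic. Conversely, write $\theta=x+y\sqrt\delta$ with $x,y\in\mathbb Q$ and $y\ne0$. Take
$$r=x,\qquad M=y\begin{pmatrix}0&\delta\\1&0\end{pmatrix}.$$
Then $\det M=-y^2\delta=(\theta-r)(\theta'-r)$, and $\sigma$ is a reflection for $g=\operatorname{diag}(1,\delta)$.

**Part 2.** For the Euclidean metric, $\sigma$ is conformal and orientation reversing exactly when
$$M=\begin{pmatrix}a&b\\b&-a\end{pmatrix},\qquad (a,b)\in\mathbb Q^2\setminus\{0\}.$$
The determinant condition in Lemma 6 becomes
$$a^2+b^2+(x-r)^2=y^2\delta.\tag{13}$$
Every rational solution has $(a,b)\ne0$, since $\delta$ is not a square. So a non-free realisation exists if and only if $\delta$ is a sum of three rational squares. By Legendre's three-square theorem, for squarefree $\delta$ this holds exactly when $\delta\not\equiv7\pmod8$.

Finally, $\det\sigma=(\theta'-r)/(\theta-r)$ equals $-1$ if and only if $r=x$. Equation (13) then says that $\delta$ is a sum of two rational squares, or equivalently of two integer squares. ∎

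For example, take the Euclidean metric. For $\theta=\sqrt2$ there are non-free realisations with $\varphi=\mathrm{id}$. For $\theta=\sqrt3$ they exist only with non-scalar $\varphi$. For $\theta=\sqrt7$ there are none.
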